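\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\N{\mathbb N}\def\D{\mathbb D}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{con}[lem]{Conjecture}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Global and local maxima of the size of Siegel disks\\ in degree close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since the work of Greene and Percival, the golden number is believed to be the most stable rotation number in the basic small divisor problems, and noble numbers are believed to be locally the most stable. Such statements have been proved for arithmetical models like the Brjuno function. Here we prove them in a nonlinear family: the unicritical maps $z^d+c$ with an indifferent fixed point, when the real degree $d>1$ is close to $1$. Among all rotation numbers, the conformal radius of the Siegel disk is largest exactly at $\pm g$ mod $1$, where $g=\frac{\sqrt5-1}2$. Moreover, every noble number whose partial quotients are at most $\varepsilon(d-1)^{-1/2}$ is a strict local maximum. All these maxima are square-root cusps.
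\end{abstract}

\section{Introduction}

Let $f(z)=\lambda z+O(z^2)$ be holomorphic, with $\lambda=e^{2\pi i\alpha}$ and $\alpha\in\R\setminus\Q$. By the theorems of Siegel \cite{Si} and Brjuno \cite{Br}, $f$ is conjugate to a rotation near $0$ whenever the Brjuno function $B$ is finite at $\alpha$. The maximal domain of the conjugacy is the Siegel disk, and its conformal radius $r(\alpha)$ measures the stability of the fixed point. For quadratic polynomials, Yoccoz \cite{Yo} and Buff--Ch\'eritat \cite{BC} showed that $\log r+B$ is bounded and extends continuously to $\R$. Marmi, Moussa and Yoccoz \cite{MMY} conjectured that it is $1/2$-H\"older; see \cite{CC} for rotation numbers of high type.

An older question asks which rotation numbers are the most stable. Greene \cite{Gr} found numerically that the golden invariant circles of the standard map are the last to break. Percival \cite{Pe} and MacKay--Stark \cite{MS} gave evidence that the locally most robust circles are those whose rotation number is \emph{noble}, that is, has all but finitely many partial quotients equal to $1$. For Siegel disks, the corresponding prediction is that $r$ has its global maximum at $g=[0;\overline1]$ and local maxima at noble numbers.

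\subsection{The most stable rotation numbers: old and new results}

The known results concern the arithmetical model. Balazard and Martin \cite{BM} proved that $B$ attains its minimum at $g$. Bakhtawar, Carminati and Marmi \cite{BCM} proved that $B(x)-B(g)\ge c|x-g|^{1/2}$ on $(0,1)$ and that noble numbers are local minima of $B$; see \cite{BCM2} for a variant. These results cannot be transferred to $r$ through the H\"older conjecture, because a $1/2$-H\"older error is as large as the cusp. To our knowledge, neither prediction had been proved for any nonlinear family. (The paper \cite{BCR} maximizes the radius over polynomials with a \emph{fixed} rotation number.)

We consider the unicritical family
\[
f(z)=\lambda\,\frac{1-(1-z)^d}{d},\qquad f'(z)=\lambda(1-z)^{d-1},\qquad d>1 .
\]
For integer $d$ this is a polynomial conjugate to some $z^d+c$, and for rational $d$ it is a branch of an algebraic correspondence. Carleson \cite{Ca} proposed the case of $d$ close to $1$ as a model for quadratic Siegel disks. In real dynamics, the same regime gave early proofs of universality \cite{CEL,JR}. Let $h(z)=z+O(z^2)$ be the formal solution of $h(\lambda z)=f(h(z))$. The conformal radius $r_d(\alpha)$ is the radius of the largest disk about $0$ on which $h$ converges and is univalent. We set $r_d=0$ on $\Q$.

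\begin{thm}\label{global}
There exist $d_0>1$ and $c>0$ such that for all $d\in(1,d_0)$ and all $\alpha\in\R$
\[
r_d(\alpha)\le r_d(g)\exp\Big(-c\,(d-1)^2\operatorname{dist}(\alpha,\Z\pm g)^{1/2}\Big).
\]
In particular, $r_d$ attains its maximum exactly on $\Z\pm g$.
\end{thm}

\begin{thm}\label{local}
There exist $\varepsilon,c>0$ with the following property. Let $d>1$ and let $\nu\in(0,1)$ be a noble number whose partial quotients are at most $\varepsilon(d-1)^{-1/2}$. Then for all $\alpha$ in a neighbourhood of $\nu$
\[
r_d(\alpha)\le r_d(\nu)\exp\big(-c\,(d-1)^2|\alpha-\nu|^{1/2}\big).
\]
In particular, any given noble number is a strict local maximum of $r_d$ once $d$ is close enough to $1$.
\end{thm}

The exponent $1/2$ is optimal in both theorems. We do not reach the quadratic case $d=2$, and $d_0$ is not explicit.

The function which governs the maxima is not $B$. Put $\tau=\frac{d-1}{d+1}$ and $c_k=c_k(\alpha)=\cot\pi k\alpha$. For $\alpha$ of bounded type we shall see that
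\[
\log r_d(\alpha)=\log\frac2{d+1}-\frac{\tau^2}2\,Q(\alpha)+O(\tau^4),
\]
where
\begin{equation}\label{Q}
Q(\alpha)=\sum_{k\ge1}\frac{c_k^2}{k(k+1)^2}+\sum_{k,l\ge1}\frac{c_kc_l}{M(M+1)(k+l+1)},\qquad M=\max(k,l).
\end{equation}
The remainder is also small in H\"older norm, so a cusp of $Q$ survives in $r_d$. The cusps are provided by the next result, in which $q_i$ are the denominators of the convergents of $\alpha$.

\begin{thm}\label{arith}
There exists $c>0$, and for each noble $\nu\in(0,1)$ an index $j_0$, with the following property. If $\alpha=[0;a_1,a_2,\dots]$ is of bounded type, $j\ge j_0$, $\nu=[0;a_1,\dots,a_j,\overline1]$ and $a_{j+1}\ge2$, then
\[
Q(\alpha)-Q(\nu)\ge c\sum_{i\ge j}\frac{a_{i+1}^2}{q_i}.
\]
For $\nu=g$ one can take $j_0=1$.
\end{thm}

The paper is organized as follows. Section \ref{prel} fixes the notation. Section \ref{pert} proves the expansion of $r_d$ when all partial quotients are small compared with $1/\tau$, and Section \ref{large} bounds $r_d$ for the other rotation numbers. Theorem \ref{arith} is proved in Section \ref{minQ}. In Section \ref{final} we deduce Theorems \ref{global} and \ref{local} and list some open problems.

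\section{Notations and preliminary results}\label{prel}

The letters $C,c$ denote positive absolute constants, $\|x\|$ is the distance from $x$ to $\Z$, and $G=1/g$. For $\alpha=[0;a_1,a_2,\dots]$ with convergents $p_j/q_j$ we set
\[
\bar a_j=\max_{1\le i\le j}a_i,\qquad \bar a(\alpha)=\sup_i a_i,\qquad \alpha^{(j)}=[0;a_1,\dots,a_j,\overline1].
\]
Both $r_d$ and $Q$ are even and $1$-periodic. For $\alpha$ of bounded type, $\sum_{k\le n}c_k^2=O(n^2)$ and $\sum_{k\le n}|c_k|=O(n\log n)$, so \eqref{Q} converges absolutely. We refer to \cite{Po} for the theorems of Koebe and for Becker's univalence criterion.

Differentiating the conjugacy equation gives $h'(\lambda z)=h'(z)(1-h(z))^{d-1}$. Hence $h$ omits the value $1$ on its disk of univalence. Put
\[
\Phi(z)=\frac{zh'(z)}{1-h(z)}=\sum_{n\ge1}\varphi_nz^n,\qquad\text{so that}\quad-\log(1-h)=\sum_{n\ge1}\frac{\varphi_n}nz^n .
\]
Since $\frac1{1-\lambda^n}=\frac{1+ic_n}2$, we get
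\begin{equation}\label{logh}
\log h'(z)=\frac{d-1}2\sum_{n\ge1}(1+ic_n)\frac{\varphi_n}nz^n .
\end{equation}
Following Herman's approach to circle maps \cite{He}, we shall use the Schwarzian derivative $S$ for the estimates. From $Sf=\frac{1-d^2}{2(1-z)^2}$ we see that $\sigma(z)=z^2Sh(z)$ satisfies
\begin{equation}\label{schw}
\sigma(\lambda z)-\sigma(z)=\tfrac12(1-d^2)\,\Phi(z)^2 .
\end{equation}
For a sequence $m=(m_n)_{n\ge1}$, let $m\star$ multiply the $n$-th Taylor coefficient by $m_n$. Then
\begin{equation}\label{sys}
h''(0)=m_1,\qquad z^2Sh=m\star\Phi^2,
\end{equation}
where $m=m(\alpha)$ is given by $m_1=\frac{d-1}{1-\lambda}$ and $m_n=\frac{d^2-1}{2(1-\lambda^n)}$ for $n\ge2$. For an \emph{arbitrary} sequence $m$, the system \eqref{sys} has a unique formal solution $h=z+O(z^2)$, and $\varphi_n$ depends only on $m_1,\dots,m_{n-1}$. We use the norm
\[
\|m\|_*=\sup_{z\in\D}\,(1-|z|)\Big|\sum m_nz^n\Big| .
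\]
The $k$-th unit sequence has norm at most $1/k$. We allow $\tau$, and hence $d=\frac{1+\tau}{1-\tau}$, to be complex.

\begin{lem}\label{mult}
If $|\tau|\le1/2$, then $\|m(\alpha)\|_*\le C|\tau|\,\bar a(\alpha)$.
\end{lem}
\begin{proof}
By \cite{MV}, if the numbers $\theta_k$ are $\delta$-separated modulo $1$, then
$|\sum_{k\ne l}x_k\bar x_l\csc\pi(\theta_k-\theta_l)|\le\delta^{-1}\sum|x_k|^2$.
Take $\theta_k=k\alpha$ and $x_k=e^{ik(t-\pi\alpha)}$ for $1\le k\le n$, and let $F(z)=\sum z^k/(1-\lambda^k)$. We find that the $n$-th Fej\'er mean of $\operatorname{Re}F$ is bounded by $Cn\,\bar a(\alpha)$. Abel summation gives $|\operatorname{Re}F|\le C\bar a(\alpha)/(1-|z|)$. Hence $|F'|\le C\bar a(\alpha)/(1-|z|)^2$, and we integrate.
\end{proof}

\begin{lem}\label{diff}
If $\alpha$ and $\alpha'$ have the same first $j$ partial quotients, then
\[
\sum_{k<q_j}\frac{|c_k(\alpha)-c_k(\alpha')|}k\le C,\qquad\sum_{k<q_j}\frac{|c_k(\alpha)-c_k(\alpha')|}{k^2}\le\frac{C\bar a_j}{q_j}.
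\]
\end{lem}
\begin{proof}
We have $|c_k(\alpha)-c_k(\alpha')|\le Ckq_j^{-2}(\|k\alpha\|^{-2}+\|k\alpha'\|^{-2})$. For $i<j$, the points $k\alpha$ with $0\le k<q_{i+1}$ are $\frac1{2q_{i+1}}$-separated, so $\sum_{0<k<q_{i+1}}\|k\alpha\|^{-2}\le Cq_{i+1}^2$. The same holds for $\alpha'$. This gives the first bound, and shows that the second sum is at most $Cq_j^{-2}\sum_{i<j}q_{i+1}^2/q_i$.
\end{proof}

\section{The conformal radius for moderate partial quotients}\label{pert}

\subsection{A fixed point equation}

\begin{pro}\label{fix}
On a ball $\|m\|_*<\varepsilon_1$ there is a holomorphic function $U(m)=1+O(\|m\|_*)$ with the following property. If $h$ solves \eqref{sys}, then $h(Uz)$ is univalent in $\D$, omits $1$, and
\begin{equation}\label{Phi}
\Big|\log\frac{(1-z)\Phi(Uz)}z\Big|\le C\|m\|_*\Big(1+\log\frac{|1-z|}{1-|z|}\Big),\qquad z\in\D .
\end{equation}
\end{pro}
\begin{proof}
Let $\mathcal B$ be the space of holomorphic $\chi$ on $\D$ with $\chi(0)=0$ and $\|\chi\|_{\mathcal B}=\sup(1-|z|)|\chi'|<\infty$. For $\epsilon=\|\chi\|_{\mathcal B}$ small, define
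\[
U_\chi=\Big(\int_0^1e^\chi\Big)^{-1},\qquad H_\chi(z)=U_\chi\int_0^ze^\chi,\qquad\Phi_\chi=\frac{zH_\chi'}{1-H_\chi}.
\]
By Becker's criterion $H_\chi$ is univalent. Given $z\in\D$, put $z_*=1-|1-z|/2$. At the points $z+t(z_*-z)$ and $1+t(z_*-1)$, $0<t\le1$, the value of $\chi$ differs from $\chi(z_*)$ by at most $3\epsilon\log(1/t)$. Integrating along these two segments gives
\[
1-H_\chi(z)=(1-z)H_\chi'(z_*)(1+O(\epsilon)).
\]
Also $|\chi(z)-\chi(z_*)|\le C\epsilon(1+\log\frac{|1-z|}{1-|z|})$. So $\Phi_\chi$ satisfies \eqref{Phi} with $\epsilon$ in place of $\|m\|_*$. In particular
\begin{equation}\label{pw}
\Big|\Phi_\chi(z)-\frac z{1-z}\Big|\le C\epsilon\,|1-z|^{-3/4}(1-|z|)^{-1/4},
\end{equation}
and the mean of $|\Phi_\chi|^2$ on the circle of radius $t$ is at most $C/(1-t)$. Writing $\star$ as a convolution on the circle of radius $\sqrt{|z|}$, we obtain $|m\star\Phi_\chi^2|\le C\|m\|_*(1-|z|)^{-2}$. Therefore the equations
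\[
\tilde\chi'(0)=m_1U_\chi,\qquad\tilde\chi''=\tfrac12\chi'^2+z^{-2}\,m\star\Phi_\chi^2
\]
define a holomorphic map $(m,\chi)\mapsto\tilde\chi\in\mathcal B$ near the origin, with $\|\tilde\chi\|_{\mathcal B}\le C(\|m\|_*+\|\chi\|_{\mathcal B}^2)$. The implicit function theorem gives a fixed point $\chi=O(\|m\|_*)$, holomorphic in $m$. With $U=U_\chi$, the function $H_\chi(z/U)$ solves \eqref{sys}, so it equals $h$.
\end{proof}

We decrease $\varepsilon_1$ whenever necessary. By \eqref{pw} and Parseval's identity,
\begin{equation}\label{l2}
\sum_{k\le n}|\varphi_kU^k-1|^2\le C\|m\|_*^2\,n\qquad\text{for all }n .
\end{equation}
Thus $\Phi$ has radius of convergence $|U|$. It follows that $r_d(\alpha)=|U(m(\alpha))|$ whenever $d>1$ and $\|m(\alpha)\|_*<\varepsilon_1$.

\begin{lem}\label{loc}
If $\|m\|_*,\|m'\|_*<\varepsilon_1$ and $m_k=m_k'$ for $k<n$, then $|\log(U(m)/U(m'))|\le1/n$. Consequently $|\partial\log U/\partial m_k|\le C/k^2$ when $\|m\|_*<\varepsilon_1/2$.
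\end{lem}
\begin{proof}
Let $\zeta=\log(U(m)/U(m'))=O(\varepsilon_1)$. Suppose that $|\zeta|>1/n$, and put $p=\lfloor1/|\zeta|\rfloor<n$. By \eqref{l2} there is $k\in(p/2,p]$ for which $\varphi_kU(m)^k$ and $\varphi_kU(m')^k$ are both $1+O(\varepsilon_1)$. Then $e^{k\zeta}=1+O(\varepsilon_1)$, which contradicts $\frac14\le|k\zeta|\le1$. The second claim follows from Cauchy's estimate, because $m_k$ may vary in a disk of radius $k\varepsilon_1/2$.
\end{proof}

Let $\alpha,\alpha'$ have the same first $j$ partial quotients, and assume $|\tau|\bar a(\alpha')\le2\varepsilon_2$, where $\varepsilon_2$ is a small absolute constant. Let $m^*$ agree with $m(\alpha)$ for $k<q_j$ and with $m(\alpha')$ for $k\ge q_j$. Lemmas \ref{mult}, \ref{diff} and \ref{loc} give
\begin{equation}\label{star}
\|m^*\|_*\le C|\tau|\bar a(\alpha'),\qquad\Big|\log\frac{U(m^*)}{U(m(\alpha'))}\Big|\le\frac{C|\tau|\bar a(\alpha')}{q_j}.
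\end{equation}
If also $|\tau|\bar a(\alpha)\le2\varepsilon_2$, then Lemma \ref{loc} applies to $m^*$ and $m(\alpha)$, so
\begin{equation}\label{hol}
|\log U(m(\alpha))-\log U(m(\alpha'))|\le C/q_j .
\end{equation}

\subsection{The second order term}

\begin{pro}\label{exp}
Let $d>1$ and write $\log r_d=\log\frac2{d+1}-\frac{\tau^2}2Q+\mathcal R$. Suppose that $\bar a(\alpha),\bar a(\alpha')\le A\le\varepsilon_2/\tau$ and that $\alpha,\alpha'$ have the same first $j$ partial quotients. Then
\[
|\mathcal R(\alpha)|\le C(\tau A)^4,\qquad|\mathcal R(\alpha)-\mathcal R(\alpha')|\le C(\tau A)^4/q_j .
\]
\end{pro}
\begin{proof}
The numbers $b_n=\frac{d+1}2\varphi_nU^n$ are holomorphic in the disk $|\tau|<2\varepsilon_2/A$. Put $x_k=i\tau c_k$ and $\mu_k=\frac1{k(k+1)}$. By \eqref{logh}, $\log(\Phi(Uz)/Uz)=\sum(1+x_n)b_nz^n/n$, hence
\begin{equation}\label{rec}
(n-1)b_n=\sum_{k=1}^{n-1}(1+x_k)b_kb_{n-k}.
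\end{equation}
Also by \eqref{logh}, $H(z)=h(Uz)$ satisfies $H'(1-H)^{(d-1)/2}=U\exp\sum x_nb_nz^n/n$. On $[0,1)$, \eqref{Phi} shows that $\log(1-H(t))=(1+O(\varepsilon_2))\log(1-t)$, and that both sides are $O((1-t)^{-1/2})$ uniformly in $\tau$. Integration gives
\begin{equation}\label{int}
\frac1{b_1}=\int_0^1\exp\Big(\sum_{n\ge1}\frac{x_nb_nt^n}n\Big)dt,
\end{equation}
and we may expand in $\tau$ under the integral sign.

Equations \eqref{rec} and \eqref{int} determine the Taylor coefficients of the $b_n$ in the variable $i\tau$ recursively, and show that they are real. To first order, \eqref{rec} gives $b_n=b_1^n(1+n\sum_{k<n}\mu_kx_k)$ and \eqref{int} gives $b_1=1-\sum\mu_kx_k$. Hence $b_n=1-n\sum_{k\ge n}\mu_kx_k+O(\tau^2)$. Substituting in \eqref{int},
\[
-\log b_1=\sum_k\mu_kx_k+\frac12\sum_{k,l}\Big(\frac1{kl(k+l+1)}-\mu_k\mu_l\Big)x_kx_l-\sum_{k\ge l}\frac{\mu_kx_kx_l}{l+1}+O(\tau^3).
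\]
Since $\frac1{kl(k+l+1)}-\mu_k\mu_l-\frac{\mu_k}{l+1}=-\frac{\mu_k}{k+l+1}$, the quadratic term equals $\frac{\tau^2}2Q(\alpha)$. For real $\tau$ the terms of odd order are imaginary. Thus $\mathcal R$ is the real part of the terms of order at least $4$ in $\log b_1$. Now apply Cauchy's estimates to $\log b_1$ and to the difference \eqref{hol}.
\end{proof}

The recursion \eqref{rec} is that of random recursive trees, and the kernel in \eqref{Q} appears in the covariances of their subtree counts \cite{HJ}.

\section{Behaviour of $r_d$ near rational points}\label{large}

When some $a_{j+1}$ is of order $1/\tau$ or larger, the expansion fails. The following bounds hold whatever the later partial quotients are.

\begin{pro}\label{big}
Let $d>1$, $j\ge1$ and $\tau\bar a_j\le\varepsilon_2$.
\begin{enumerate}
\item[\rm(i)] We have $r_d(\alpha)\le e^{C/q_j}\,r_d(\alpha^{(j)})$.
\item[\rm(ii)] For each $t>0$ there is $\epsilon>0$ such that $\tau\bar a_j\le\epsilon$ and $\tau a_{j+1}\ge t$ imply $r_d(\alpha)\le e^{-\epsilon/q_j}\,r_d(\alpha^{(j)})$.
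\end{enumerate}
\end{pro}
\begin{proof}
Write $p/q=p_j/q_j$. Take $\alpha'=\alpha^{(j)}$ in \eqref{star}, and let $U^*,\Phi^*$ correspond to $m^*$. The series $\Phi$ and $\Phi^*$ agree up to order $q$.

(i) Suppose that $r_d(\alpha)>e^{b/q}|U^*|$ with $b>0$. As $h$ omits $1$, Koebe's theorem gives $|\Phi|\le4q/b$ on $|z|=|U^*|$. The same bound holds for the Fej\'er mean $\sum_{k\le q}(1-\frac k{q+1})\varphi_k(U^*)^k$. By \eqref{l2} this mean has modulus at least $q/4$. So $b\le16$, and we conclude by \eqref{star}.

(ii) If the claim fails, there is a sequence of pairs $(d,\alpha)$ with $\tau\bar a_j\to0$ and $\tau a_{j+1}\ge t$, such that $H(z)=h(U^*z)$ is univalent for $|z|<e^{-o(1)/q}$. Put $\theta=q\alpha-p$, so that $|q\theta|\le\tau/t\to0$. We pass to subsequences freely, and assume that $\frac{d-1}{2\pi q\theta}$ tends to a nonzero limit $s$, a priori possibly infinite.

We claim that $s$ is finite, and that there is a holomorphic function $w(Z)=Z+O(Z^2)$ on $\D$ which omits $1$ and satisfies, near $0$,
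\begin{equation}\label{ode}
Zw'=w\,(1+isP(w)).
\end{equation}
Here $P\ne0$ is a power series with nonnegative summable coefficients and $P(0)=0$.

The claim leads to a contradiction. Indeed, the path
\[
Z(x)=x\exp\int_0^x\Big(\frac1{1+isP(u)}-1\Big)\frac{du}u,\qquad0\le x\le1,
\]
lies in $\D$, endpoint included, because the integrand has negative real part. We have $w(Z(x))=x$ for small $x$, hence on $[0,1]$. So $w$ takes the value $1$.

\emph{Proof of the claim when $p/q$ is constant.} Let $w=\lim H$. Near $0$,
\[
f^q(z)=z\Big(1+2\pi i\theta-(d-1)\,q\sum_{q\mid n}\frac{z^n}{n(n+1)}\Big)+o(\tau).
\]
Insert this in $H(e^{2\pi i\theta}z)=f^q(H(z))$, subtract $H(z)$ and divide by $\theta$. We find that $s$ is finite and that \eqref{ode} holds with $P(w)=q^2\sum_{q\mid n}\frac{w^n}{n(n+1)}$.

\emph{Proof of the claim when $q\to\infty$.} Fix $b>0$. The function $z\frac d{dz}\log\frac{\Phi(U^*z)}{\Phi^*(U^*z)}$ vanishes to order $q$ at $0$. By Koebe's estimates it is $O_b(q)$ on $|z|=e^{-b/q}$. The Schwarz lemma gives
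\begin{equation}\label{ratio}
\Phi(U^*z)=\Phi^*(U^*z)\exp O_b(|z|^q),\qquad|z|\le e^{-b/q}.
\end{equation}
Put $z=e^{-\zeta/q}$. Then $q^{-1}\Phi(U^*z)$ is the logarithmic derivative in $\zeta$ of $1-H(z)$. By \eqref{ratio} and \eqref{pw}, it converges on $\operatorname{Re}\zeta>0$ to a function which is $\zeta^{-1}(1+O(e^{-\operatorname{Re}\zeta}))$ for $\operatorname{Re}\zeta\ge1$. So suitable multiples of $1-H(z)$ converge to a zero-free function $y(\zeta)=\zeta+O(e^{-\operatorname{Re}\zeta})$, and $q^{-2}\sigma(U^*z)\to Sy$.

Iterating \eqref{schw} gives
\[
q^{-2}\big(\sigma(\lambda^kU^*z)-\sigma(U^*z)\big)=\frac{1-d^2}2\sum_{0\le l<k}q^{-2}\Phi(\lambda^lU^*z)^2 .
\]
For $0\le l<q$, the points $\lambda^lz$ correspond to $\zeta+2\pi in+o(1)$, where $n$ runs over the integers in $(-q/2,q/2]$. By \eqref{ratio} and \eqref{pw}, the terms of the sum are $O((1+|n|)^{-3/2})$.

First take $k<q$ with $kp\equiv-1\bmod q$. The right-hand side tends to $0$, so $Sy$ has period $2\pi i$. Thus $y(\zeta+2\pi i)$ is a M\"obius function of $y(\zeta)$, and the asymptotics force $y(\zeta+2\pi i)=y(\zeta)+2\pi i$. Next take $k=q$ and divide by $q\theta$. We find that $s$ is finite and
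\[
(Sy)'=-is\sum_{n\in\Z}\frac{y'^2}{(y+2\pi in)^2}=-is\,y'^2\frac{e^{-y}}{(1-e^{-y})^2}.
\]
For large $\operatorname{Re}\zeta$ write $y'=F(y)$. Then $(Sy)'=F^2F'''$ and $F(+\infty)=1$, whence $F(y)=1+is\sum_{n\ge1}n^{-2}e^{-ny}$. The claim follows with $Z=e^{-\zeta}$, $w=e^{-y}$ and $P(w)=\sum w^n/n^2$.
\end{proof}

\section{Global and local minima of $Q$}\label{minQ}

In this section $\alpha$ is of bounded type. The decimal constants come from explicit sums, integrals and extrema of functions of one variable. They were evaluated in ordinary decimal arithmetic, and the bounds are rounded in the safe direction.

\subsection{$Q$ as a sum of squares}

Define
\[
v(x)=\frac1x+\frac1{x+1}-2\log\Big(1+\frac1x\Big),\qquad V(x)=v(x)+\frac1{x(x+1)^2}=\int_0^1\frac{2t(2-t)}{(x+t)^3}\,dt .
\]
Then $v'=-x^{-2}(x+1)^{-2}$, and $v(x)=\int_0^\infty e^{-xs}\beta(s)\,ds$ with $\beta(s)=s^2\int_0^1t(1-t)e^{-st}dt$. Moreover
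\begin{equation}\label{wts}
0\le\beta(s)\le\frac{s^2}6,\qquad\frac4{(x+\frac12)^5}\le v''(x)\le\frac4{x^5},\qquad\frac{16}{(x+\frac58)^5}\le V''(x)\le\frac{16}{x^5}.
\end{equation}
Let $\|\cdot\|_2$ be the norm of $L^2((0,\infty),e^{-s}ds)$, and put
\[
R_\alpha(x)=\sum_k(x-k)_+(c_k^2-k+1),\quad L_\alpha(x,s)=\sum_k(x-k)_+c_ke^{-ks},\quad K_\alpha(s)=\sum_kc_ke^{-ks}.
\]

\begin{lem}\label{sos}
We have $R_\alpha\ge0$ and $Q=\frac{\pi^2}3-3+D+N$, where
\[
D(\alpha)=\sum_kV(k)(c_k^2-k+1)=\int_1^\infty V''R_\alpha\,dx,\qquad N(\alpha)=\int_1^\infty v''\|L_\alpha(x,\cdot)\|_2^2\,dx+\int_0^\infty\beta K_\alpha^2\,ds .
\]
\end{lem}
\begin{proof}
Let $S_n=c_1+\dots+c_n$. The addition formula for the cotangent gives
\begin{equation}\label{add}
S_n^2-S_{n-1}^2=c_n^2-n+1+\sum_{k+l=n}c_kc_l .
\end{equation}
Summing twice, $R_\alpha(n)=\frac12\sum_{k=0}^{n-1}(S_k-S_{n-1-k})^2$. Since $R_\alpha$ is affine between integers, $R_\alpha\ge0$. Next,
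\[
\frac1{M(M+1)(k+l+1)}=v(M)+\frac1{k+l+1}\int_M^\infty v''(x)(x-k)(x-l)\,dx .
\]
Indeed this reduces to $\frac1{M(M+1)}=(2M+1)v(M)+2\int_M^\infty v$, which is checked by differentiation. In \eqref{Q}, the integral term produces the first part of $N$. By \eqref{add},
\[
\sum_{k,l}v(M)c_kc_l=\sum_nv(n)(c_n^2-n+1)+\int_0^\infty\beta K_\alpha^2 .
\]
Finally, $\sum\frac{k-1}{k(k+1)^2}=\frac{\pi^2}3-3$.
\end{proof}

For every integer $X$ we obtain a lower bound by a finite sum:
\begin{equation}\label{DX}
D(\alpha)\ge D_X(\alpha):=\int_1^XV''R_\alpha=\sum_{k<X}\omega_k(c_k^2-k+1),\qquad\omega_k=V(k)-V(X)+(X-k)V'(X).
\end{equation}
By \eqref{wts}, with $\psi(t)=1-4t^3+3t^4$ on $[0,1]$ and $\psi=0$ beyond,
\begin{equation}\label{om}
\frac4{3(k+\frac58)^3}\,\psi\Big(\frac{k+\frac58}{X+\frac58}\Big)\le\omega_k\le\frac4{3k^3}\,\psi\Big(\frac kX\Big).
\end{equation}
The cusp will come from $D$. The term $N$ is very small at $g$, so it cannot decrease much.

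\subsection{Scaling properties at the golden number}

In this subsection $c_k=c_k(g)$. The self-similarity of the sums of $c_k$ is studied in \cite{Kn}. We need a quantitative form of it, which we get from a contour integral in the manner of \cite{HL}.

\begin{lem}\label{smooth}
For $x,s>0$,
\[
|K_g(s)|\le0.134+\frac{0.0013}s,\qquad|L_g(x,s)|\le0.054\Big(x^2e^{-sx}+\int_0^x(x-t)e^{-st}dt\Big)+0.134\,x .
\]
\end{lem}
\begin{proof}
Let $T(x)=\frac12\sum(x-k)_+^2c_k$. The function $F(z)=\pi(1+\cot\pi z\cot\pi gz)$ has residue $c_k$ at $k$ and $Gc_k$ at $Gk$. Also $|F(x+it)|\le\pi J(t)$, where $J(t)=\coth\pi t\coth\pi gt-1$. Integrate $\frac12(x-z)^2F(z)$ around the strip $0<\operatorname{Re}z<x$, indented at $0$. This gives
\[
T(x)+G^3T(gx)=-\frac\gamma2x^2+\frac G{2\pi}x-E(x),\qquad\gamma=\int_0^\infty\Big(\frac G{\pi^2t^2}-J(t)\Big)dt\approx0.3487,
\]
with $0\le E\le\int_0^\infty t^2J<0.13$. The function $E$ is $C^1$ and piecewise quadratic, with knots in $\N\cup G\N$. Each knot bounds a piece of length at least $1/2$, so Markov's inequality gives $|E'|\le1.04$. Solving the functional equation by iteration towards infinity,
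\[
T(x)=x^3\Theta(x)+p(x)+E_1(x),\qquad\Theta(Gx)=-\Theta(x),\qquad|E_1|\le0.033,\quad|E_1'|\le0.65,
\]
where $p(x)=-\frac{\gamma x^2}{2G^2}+\frac{Gx}{2\pi(1+G^2)}\approx-0.0666x^2+0.0712x$.

Evaluation from $c_1,\dots,c_{21}$ shows that $|T-p|\le0.00865x^3$ and $|T'-p'|\le0.069x^2$ on $[13,13G]$. By scaling, $|\Theta|\le0.0087$ and $|(x^3\Theta)'|\le0.073x^2$ everywhere. Using $T=0$ on $[0,1]$, and checking $T'$ directly for $x\le13$, we obtain for all $x>0$
\begin{equation}\label{T}
|T-x^3\Theta|\le0.067x^2,\qquad|T|\le0.009x^3+0.067x^2,\qquad|T'|\le0.08x^2+0.134x .
\end{equation}
Now $K_g(s)=s^3\int_0^\infty Te^{-sx}dx$, and $\Theta$ is a Fourier series in $x^{i\pi n/\log G}$ with $n$ odd. Since $\sum_{n\text{ odd}}|\Gamma(4+i\pi n/\log G)|<0.147$, the first bound follows. For the second, let $u(t)=(x-t)e^{-st}$. Then
\[
L_g(x,s)=T'(x)e^{-sx}+T(x)u''(x)-\int_0^xTu''' ,
\]
with $u''\ge0\ge u'''$ on $[0,x]$. Insert \eqref{T} and integrate by parts again.
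\end{proof}

It follows that $\|L_g(x,\cdot)\|_2\le0.074x^{3/2}+0.134x$. So the range $x\ge21$ in the first integral of $N(g)$ contributes less than $0.0017$. Similarly, the range $s\le1$ in the second integral contributes less than $0.0011$. By direct evaluation, the remaining ranges contribute less than $0.004$ and $0.001$. Hence
\begin{equation}\label{Ng}
N(g)<0.008 .
\end{equation}

We turn to sums of positive terms. The number $\|kg\|$ belongs to $\Z[g]$. Let $n_k\in\{1,4,5,9,11,\dots\}$ be the norm of the ideal it generates. Then
\[
\|kg\|=\frac{n_k}{\sqrt5\,k^*},\qquad\text{where }|k^*-k|=\frac{\|kg\|}{\sqrt5}<0.224 .
\]
The numbers $k^*$ attached to one ideal are distinct terms of a geometric progression of ratio $G$. So for $\Psi\ge0$,
\begin{equation}\label{ideal}
\sum_k\frac{\Psi(k^*)}{n_k^2}\le1.1617\,[\Psi],\qquad\sum_{n_k\ge9}\frac{\Psi(k^*)}{n_k^3}\le0.004\,[\Psi],\qquad[\Psi]:=\sup_{t>0}\sum_{i\in\Z}\Psi(tG^i).
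\end{equation}
Here we used the values $\frac{2\pi^4}{75\sqrt5}$ and $1.0275\ldots$ of the zeta function of $\Q(\sqrt5)$ at $2$ and $3$. Let $\Psi_0(t)=4-3t$ for $t\le1$ and $\Psi_0(t)=t^{-3}$ for $t\ge1$. Summing geometric series,
\[
[t^3(1-t)_+]\le0.193,\qquad[t^2(1-t)_+]\le0.37,\qquad[t^2\Psi_0]\le4.179,\qquad[t\psi]\le1.27 .
\]

\begin{lem}\label{pos}
\begin{enumerate}
\item[\rm(i)] For all $x>0$, $\sum_k(x-k)_+\,k\csc^2\pi kg\le0.127x^4$.
\item[\rm(ii)] For all integers $X\ge34$, $D(g)-D_X(g)\le0.613/X+4.7/X^2$.
\end{enumerate}
\end{lem}
\begin{proof}
We use $\csc^2\pi kg\le\frac{5(k^*)^2}{\pi^2n_k^2}+0.6$ and \eqref{ideal}.

(i) Put $y=x+0.224$. The sum is at most $0.5886\,(0.193y^4+0.083y^3)+0.1x^3$, which suffices for $x\ge21$. For $x\le21$, direct evaluation gives the constant $0.122$.

(ii) Since $R_g\ge0$, the difference is at most
\[
16\int_X^\infty x^{-5}R_g=\frac4{3X^3}\sum_k\Psi_0(k/X)(\csc^2\pi kg-k).
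\]
We have $\Psi_0(k/X)\le e^{0.672/X}\Psi_0(k^*/X)$, $\sum\Psi_0(k/X)\le3X$ and $\sum k\Psi_0(k/X)\ge2X^2-\frac12$. This gives the bound $\frac4{3X}\big(2.4595\,e^{0.672/X}-2+\frac{1.8}X+\frac1{2X^2}\big)$.
\end{proof}

\subsection{The global minimum}

\begin{pro}\label{gap}
If $j\ge1$, $a_1=\dots=a_j=1$ and $a_{j+1}\ge2$, then $Q(\alpha)-Q(g)\ge c/q_j$.
\end{pro}
\begin{proof}
\emph{Step 1: the case $j\le4$.} One computes $D_{34}(g)<0.1552$. By Lemma \ref{pos}(ii) and \eqref{Ng},
\[
D(g)+N(g)<0.186 .
\]
The condition $j\le4$ means that $\alpha\in(\frac12,\frac8{13})\cup(\frac58,1)$. On each interval of the following table, $D_X$ has no pole and is therefore convex.
\begin{center}\small\renewcommand{\arraystretch}{1.3}\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccc}
interval&$(\frac12,\frac47)$&$(\frac47,\frac7{12})$&$(\frac7{12},\frac35)$&$(\frac35,\frac{11}{18})$&$(\frac{11}{18},\frac8{13})$&$(\frac58,\frac7{11})$&$(\frac7{11},\frac23)$&$(\frac23,\frac34)$&$(\frac34,1)$\\\hline
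$X$&7&19&17&18&31&19&11&7&5\\
infimum near&$\frac47$&0.5802&0.5861&$\frac{11}{18}$&0.6129&0.6314&$\frac7{11}$&0.7137&0.767\\
$D_X\ge$&0.199&0.191&0.195&0.219&0.188&0.205&0.251&0.206&0.37
\end{tabular}
\end{center}
Since $D+N\ge D_X$, we get $Q(\alpha)-Q(g)\ge0.002$.

From now on $q=q_j\ge8$, and $p_i/q_i$ are the convergents of $g$. The point $\alpha$ lies between $p_j/q_j$ and $p_{j+2}/q_{j+2}$. Write
\[
\delta=|\alpha-g|=\eta\,|g-p_j/q_j|,\qquad\text{so that}\quad0.14<\eta<1,\quad\delta q^2\le0.448\,\eta .
\]

\emph{Step 2: the variation of $N$.} We claim that for $q\ge21$
\begin{equation}\label{Nvar}
q\,(N(\alpha)-N(g))\ge-0.047-\Big(0.115+0.68\frac{\log q}q\Big)\eta .
\end{equation}
Let $\Delta=L_\alpha-L_g$. Use $K_\alpha^2-K_g^2\ge2K_g(K_\alpha-K_g)$ and $(K_\alpha-K_g)(2s)=s^2\int_1^\infty e^{-sx}\Delta(x,s)\,dx$. This yields
\[
N(\alpha)-N(g)\ge\int_1^\infty\!\!\int_0^\infty v''(x)e^{-s}(2Y\Delta+\Delta^2)\,ds\,dx,\qquad Y=L_g+\frac{2\beta(2s)K_g(2s)s^2e^{s-sx}}{v''(x)}.
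\]

For $x\ge q$ we use $2Y\Delta+\Delta^2\ge-Y^2$. Lemma \ref{smooth} and \eqref{wts} give $\|Y(x,\cdot)\|_2\le0.075x^{3/2}+0.134x+0.5x^{1/2}$ for $x\ge21$. So this range contributes at least $-0.047/q$.

For $x\le q$ only the indices $k<q$ occur. They satisfy $\|k\alpha\|\ge0.85\|kg\|$. Indeed, the distance increases for $k=q_{j-1}$. For the other $k$ we have $k\delta/\|kg\|=\sqrt5\,\delta kk^*/n_k\le0.15$, since $k\le q_{j-2}$, $2q_{j-2}$, $q_{j-1}+q_{j-3}$ when $n_k=1,4,5$ respectively. Hence
\[
|c_k(\alpha)-c_k(g)|\le\frac{\pi k\delta}{0.85}\csc^2\pi kg .
\]
The convex function $(x-t)_+e^{-st}$ is a positive combination of the functions $(y-t)_+$ with $y\le x$. So Lemma \ref{pos}(i) gives $|\Delta(x,s)|\le5.64\,\delta\int_0^xt^2(x-t)e^{-st}dt$. Combine this with Lemma \ref{smooth}, \eqref{wts} and the values
\[
\int_0^1\frac{t^2(1-t)}{(1+t)^n}\,dt\le0.053,\ 0.016,\ \tfrac1{96}\quad(n=1,4,5),\qquad\int_0^1\!\!\int_0^1\frac{t^2(1-t)(1-u)}{t+u}\,dt\,du\le0.0516 .
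\]
We obtain $v''(x)\int_0^\infty e^{-s}|Y\Delta|\,ds\le5.64\,\delta\,(0.0227+0.134/x)$. Integration over $[1,q]$ proves \eqref{Nvar}.

\emph{Step 3: the variation of $D$.} Take $X=q+2q_{j+2}\le6.25q$ in \eqref{DX}. The function $\cot^2\pi t$ is convex and decreasing on $(0,\frac12]$, with derivative at least $-2\pi^{-2}t^{-3}$. So for every $k$
\begin{equation}\label{tang}
c_k(\alpha)^2-c_k(g)^2\ge-2\pi^{-2}k\delta\,\|kg\|^{-3}.
\end{equation}
If $n_k\ge9$, then $k^*\le1.025k$. By \eqref{om} and \eqref{ideal}, these indices contribute at least $-0.017\delta X\ge-0.05\eta/q$ to $D_X(\alpha)-D_X(g)$. The other indices are the Fibonacci numbers, their doubles and the Lucas numbers. They contribute
\[
\mathcal M_q(\eta)=\sum_{k<X,\ n_k\le5}\omega_k\big(\cot^2\pi k\alpha-\cot^2\pi kg\big).
\]
Now use Lemma \ref{pos}(ii), together with \eqref{Ng} if $q\le13$ and \eqref{Nvar} if $q\ge21$. We get
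\[
q\,(Q(\alpha)-Q(g))\ge q\mathcal M_q(\eta)-\kappa\eta-\kappa',
\]
with $\kappa,\kappa'$ as in the following table.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccc}
$q$&8&13&21&34&55&$\ge89$\\\hline
$\kappa$&0.05&0.05&0.27&0.27&0.27&0.20\\
$\kappa'$&0.178&0.212&0.152&0.150&0.148&0.147\\
$q\mathcal M_q-\kappa\eta\ge$&0.22&0.22&0.19&0.19&0.20&0.16
\end{tabular}
\end{center}
The last row exceeds the one above it, so it only remains to justify that row.

\emph{Step 4: the last row.} Inside the range of $\alpha$, the function $\mathcal M_q$ has a single pole. It comes from $k=q+q_{j+2}$ and lies at $\eta\approx0.382$, and $\mathcal M_q$ is convex on both sides of it. For $q\le55$ one evaluates the sum directly. The minimum is attained at $\eta\approx0.28$, and is approximately $0.226$, $0.225$, $0.197$, $0.197$, $0.209$ in the five cases.

Let $q\ge89$. Write the indices of the three families as $k\approx\sqrt{n_k}\,G^iq$. By Binet's formula, $\|k\alpha\|/\|kg\|\approx|1\mp G^{2i}\eta|$. The minus sign occurs for even $i$ if $n_k=1,4$, and for odd $i$ if $n_k=5$. By convexity, each term with $k<q$ is at least its linear part at $g$, whose modulus is $2\pi k\delta\,\omega_k|c_k|(1+c_k^2)$. Along each family these linear parts alternate in sign, and their modulus increases with $k$. We may therefore discard the terms with $i\le-6$, $i\le-2$, $i\le-1$ in the families $n_k=1,4,5$ respectively, since in each case the largest discarded term is positive.

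Sixteen terms remain. We bound their weights by \eqref{om}, and replace the Fibonacci terms with $-5\le i\le-2$ by their linear parts. With $u(t)=(1+t)^{-2}-1$ this gives
\begin{align*}
\tfrac34\pi^2q\mathcal M_q(\eta)\ge{}&4.95\,u(-\eta)+8.32\,u(g^2\eta)+3\,u(G^2\eta)+1.5\,\eta-2.08\\
&+\min\Big(\frac{1.5}{(1-G^4\eta)^2},10\Big)+\min\Big(\frac{0.03}{(1-G^2\eta)^2},10\Big).
\end{align*}
The first three terms come from the Fibonacci numbers and their doubles with $i=0,-1,1$. The first singular term comes from those with $i=2$, and the second from the Lucas number with $i=1$. The constant $2.08$ covers the golden values subtracted in these singular terms, and the three terms not yet counted. Multiply the right-hand side by $\frac4{3\pi^2}$ and subtract $0.2\eta$. The minimum on $[0.14,1)$ is attained at $\eta\approx0.28$ and exceeds $0.16$.
\end{proof}

\subsection{Proof of Theorem \ref{arith}}

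Let $\nu$ be noble and $q=q_j$. We first show that $Q(\alpha)-Q(\nu)\ge0.01/q$ for large $j$.

The module $\Z+\nu\Z$ is a multiple of $\Z[g]$. Hence a linear map $(k,\ell)\mapsto(\Lambda k+\Lambda'\ell,\pm\ell/\Lambda)$, with $\Lambda>0$, sends the lattice $\{(k,kg-p)\}$ onto the lattice $\{(k,k\nu-p)\}$. From some index on, it sends convergents to convergents.

For fixed small $b>0$, the function $\pi\cot\pi\ell-\ell^{-1}1_{|\ell|<b}$ is odd and Riemann integrable on $[-\frac12,\frac12]$. By equidistribution, its sums over $k\le x$ along either rotation are $o(x)$. Moreover, moving $k$ by $O(\ell)$ changes $(x-k)_+/\ell$ by $O(1)$. So the analogue $T_\nu$ of $T$ satisfies
\[
T_\nu'(\Lambda x)=\pm\Lambda^2T'(x)+o(x^2).
\]
Therefore Lemma \ref{smooth} holds for $\nu$, with $0.134$ replaced by a constant depending on $\nu$.

Transporting $n_k$ by the linear map, we get \eqref{ideal} for $\nu$, with $k^*=k+O(1)$. So Lemma \ref{pos} holds for large $x$ and $X$, with another constant in place of $4.7$. Any fixed finite set of indices $k$ changes the estimates of Steps 2--4 by $O(\delta)=O(q^{-2})$. Altogether, Steps 2--4 for $q\ge89$ apply to $\nu$ with an error $o(1/q)$. They give $q\,(Q(\alpha)-Q(\nu))\ge0.16-0.147-o(1)$, as required.

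Next we bring in the later partial quotients. In
\[
D(\alpha)-D(\nu)=\sum_kV(k)\big(c_k(\alpha)^2-c_k(\nu)^2\big),
\]
the terms with $k<q$ contribute at least $-C/q$, by \eqref{tang} for $\nu$. Also $\sum_{k\ge q}V(k)c_k(\nu)^2\le C/q$. At a denominator $q_i$ of $\alpha$ we have $c_{q_i}(\alpha)^2\ge c\,q_{i+1}^2-1$. Finally $N(\alpha)-N(\nu)\ge-C/q$, by Step 2 or \eqref{Ng}. Hence
\[
Q(\alpha)-Q(\nu)\ge c\sum_{i\ge j}\frac{a_{i+1}^2}{q_i}-\frac Cq .
\]
This holds with absolute constants for $j\ge j_0(\nu)$, and for all $j\ge1$ if $\nu=g$. A convex combination with the bound $c/q$, proved above and in Proposition \ref{gap}, gives the theorem.\qed

\section{Maxima of the conformal radius}\label{final}

\subsection{Proof of Theorems \ref{global} and \ref{local}}

Let $\nu$ be noble with $\tau\,\bar a(\nu)^2\le\varepsilon^2$. Let $\alpha$ be irrational, with $\alpha^{(j)}=\nu$, $a_{j+1}\ge2$ and $j\ge j_0(\nu)$. We show that, for $\varepsilon$ small enough,
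\begin{equation}\label{goal}
r_d(\alpha)\le r_d(\nu)\,e^{-c\tau^2/q_j}.
\end{equation}
Since $|\alpha-\nu|\le q_j^{-2}$, this proves Theorem \ref{local}. For $\nu=g$ it covers every irrational $\alpha\ne g$ in $(\frac12,1)$, so Theorem \ref{global} follows by symmetry.

Suppose first that $\tau\bar a(\alpha)\le t$, where $t\le\varepsilon_2$ is a small absolute constant. Apply Proposition \ref{exp} to the pairs $\alpha^{(i)},\alpha^{(i+1)}$ for $i\ge j$, and note that $\mathcal R(\alpha^{(i)})\to\mathcal R(\alpha)$. As $q_i$ grows at least geometrically,
\[
|\mathcal R(\alpha)-\mathcal R(\nu)|\le C\tau^4\sum_{i\ge j}\frac{\bar a_{i+1}^4}{q_i}\le C\tau^4\Big(\frac{\bar a(\nu)^4}{q_j}+\sum_{i\ge j}\frac{a_{i+1}^4}{q_i}\Big)\le C(\varepsilon^4+t^2)\,\tau^2\sum_{i\ge j}\frac{a_{i+1}^2}{q_i}.
\]
For small $t$ and $\varepsilon$, Theorem \ref{arith} gives
\begin{equation}\label{gain}
\log r_d(\nu)-\log r_d(\alpha)\ge c\,\tau^2\sum_{i\ge j}\frac{a_{i+1}^2}{q_i},
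\end{equation}
which implies \eqref{goal}.

Fix such a $t$, take $\epsilon\le t$ from Proposition \ref{big}(ii), and assume $\varepsilon^2\le\epsilon$. In the remaining case, let $n\ge j$ be the first index with $\tau a_{n+1}>t$. If $n=j$, then Proposition \ref{big}(ii) gives \eqref{goal} directly. If $n>j$, then \eqref{gain} applies to $\alpha^{(n)}$, and there are two possibilities.
\begin{itemize}
\item If $\tau\bar a_n\le\epsilon$, then $r_d(\alpha)\le r_d(\alpha^{(n)})$ by Proposition \ref{big}(ii).
\item Otherwise $\tau a_{i+1}>\epsilon$ for some $i$ with $j\le i<n$. The gain \eqref{gain} for $\alpha^{(n)}$ is then at least $c\epsilon^2/q_i$. By Proposition \ref{big}(i), passing from $\alpha^{(n)}$ to $\alpha$ increases $\log r_d$ by at most $C/q_n\le C\tau/(\epsilon q_i)$. For small $\varepsilon$ this is less than half of the gain.
\end{itemize}
In both cases \eqref{goal} follows.\qed

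\medskip
To see that the exponent $1/2$ is optimal, take $\alpha=[0;a_1,\dots,a_j,2,\overline1]$. Then $|\alpha-\nu|\ge c\,q_j^{-2}$, while $|\log r_d(\alpha)-\log r_d(\nu)|\le C/q_j$ by \eqref{hol}.

\subsection{Numerical evidence and conjectures}

\subsubsection{What happens for the quadratic polynomial?}
For $d=2$ the expansion parameter is $\tau^2=1/9$, and $Q(g)\approx0.467$. In the normalization $\lambda z+z^2$, the second order formula predicts the radius $\frac13e^{-Q(g)/18}\approx0.3248$ for the golden Siegel disk. The value usually quoted from numerical experiments is about $0.325$. This suggests that Theorem \ref{global} remains true for $d=2$. A proof along our lines would need sharp explicit constants in Sections \ref{pert} and \ref{large}.

\subsubsection{Which numbers are local maxima?}
For a fixed $d$, Theorem \ref{local} leaves out the noble numbers which have a very large partial quotient. It also does not exclude local maxima which are not noble. We expect the dynamical counterpart of the conjecture in \cite{BCM} to hold.

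\begin{con}
For $1<d\le2$, the local maxima of $r_d$ are exactly the noble numbers.
\end{con}

\end{document}
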